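\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hm}{\mathrm{hom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Two-scale Young measures for $1\le p\le\infty$]
{Characterization of two-scale $\A$-free Young measures for $1\le p\le\infty$ and application to homogenization}
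\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the two-scale Young measures, concentration included, that are generated by $L^p$-bounded sequences in the kernel of a constant rank differential operator. The result holds for every $1\le p\le\infty$ and on every bounded open set. For $p=1$ it covers $BV$, and it contains a condition at singular points that is not automatic, in contrast with the one-scale theory. For $p=\infty$ it rests on a constraint-preserving $L^1$--$L^\infty$ truncation, which we construct for all constant rank operators. A representation of homogenized energies follows.
\end{abstract}

\maketitle

\section{Introduction}

Young measures describe the limits of nonlinear functions along a weakly converging sequence. When the sequence obeys a linear differential constraint, a basic problem is to decide which measures can occur. Kinderlehrer \& Pedregal \cite{KP1,KP2} solved it for gradients by means of Jensen inequalities, and Fonseca \& M\"uller \cite{FM} for operators of constant rank. Concentration was included for $p>1$ by Fonseca, M\"uller \& Pedregal \cite{FMP} and Fonseca \& Kru\v z\'\i k \cite{FKz}. The case $p=1$ is due to Kristensen \& Rindler \cite{KR} in $BV$, to De Philippis \& Rindler \cite{DR2} in $BD$, and to Arroyo-Rabasa \cite{AR} and Kristensen \& Rai\c t\u a \cite{KRa} in general. In this last theory the Jensen inequality at singular points holds automatically, by a theorem of Kirchheim \& Kristensen \cite{KK}.

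Periodic homogenization concerns functionals such as
\begin{equation}\label{Fe}
\mathcal F_\e(v):=\int_\Om F\Big(x,\frac x\e,v(x)\Big)\,dx ,
\end{equation}
and it calls for the joint distribution of $v_\e(x)$ and of the position of $x$ in its periodicity cell. This is recorded by the two-scale Young measures of E \cite{E} and Pedregal \cite{P}. Babadjian, Ba\'\i a \& Santos \cite{BBS} characterized those generated by gradients, for $1<p<\infty$, on Lipschitz domains and disregarding concentration. Their theorem was carried over to Orlicz--Sobolev spaces in \cite{FNTZ}. Arroyo-Rabasa \& Diermeier \cite{AD} introduced two-scale measures with concentration for $p=1$ and found necessary conditions under general constraints. To our knowledge, no characterization has been available at either endpoint, or in the presence of concentration for any $p$. We give one here.

Let $V$ be a Euclidean space with unit sphere $S$, and let $Y:=\R^N/\Z^N$. Throughout, $\A=\mathbb A(\partial)$ is a homogeneous operator of order $k\ge1$ with real constant coefficients, acting on $V$-valued fields on $\R^N$. We assume that it has \emph{constant rank}: the rank of $\mathbb A(\zeta)$ is the same for all $\zeta\in\R^N\setminus\{0\}$. A field $v$ is \emph{$\A$-free} if $\A v=0$ in the sense of distributions.

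For $p<\infty$, let $E_p$ be the space of continuous $f:Y\times V\to\R$ such that $f^\infty(y,\xi):=\lim_{t\to\infty}t^{-p}f(y,t\xi)$ exists uniformly on $Y\times S$. Let $E_\infty:=C(Y\times V)$. Denote by $\W$ the set of smooth $\A$-free fields that are $T\Z^N$-periodic for some $T\in\mathbb N$ and have mean zero, and put
\begin{equation}\label{fhom}
f_\hm(z):=\inf_{w\in\W}\fint f(y,z+w(y))\,dy\in[-\infty,\infty).
\end{equation}
For $\A=\operatorname{curl}$ this is the formula of Braides \cite{B} and M\"uller \cite{Mu}.

A \emph{two-scale Young measure of order $p$} on $\Om$ is a triple $\bn=(\nu,\lambda,\nu^\infty)$. Here $\{\nu_{(x,y)}\}_{(x,y)\in\Om\times Y}$ is a measurable family of probability measures on $V$, $\lambda$ is a finite positive measure on $\Om$, and $\{\nu^\infty_x\}_{x\in\Om}$ is a $\lambda$-measurable family of probability measures on $Y\times S$. For $p<\infty$ we require the $p$-th moment of $\nu_{(x,y)}$ to be integrable on $\Om\times Y$. For $p=\infty$ we require that $\lambda=0$ and that the $\nu_{(x,y)}$ be supported in a common compact set. Writing $\lambda=\lambda^a\LL^N+\lambda^s$ for the Lebesgue decomposition, we set, for $f\in E_p$,
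\begin{gather*}
\la\nu_x^\infty,f\ra:=\int_{Y\times S}f^\infty\,d\nu^\infty_x,\qquad
\la\mu_x,f\ra:=\int_Y\int_Vf(y,\xi)\,d\nu_{(x,y)}(\xi)\,dy+\lambda^a(x)\la\nu_x^\infty,f\ra,\\
\bn[f]:=\la\mu_x,f\ra\,\LL^N+\la\nu^\infty_x,f\ra\,\lambda^s .
\end{gather*}
The \emph{barycenter} is $v:=\bn[\xi]=v^a\LL^N+v^s$. It belongs to $L^p$ if $p>1$. A bounded sequence $\{v_n\}\subset L^p(\Om;V)$ \emph{generates $\bn$ at scale} $\{\e_n\}\to0$ if
\begin{equation}\label{gen}
\int_\Om\eta(x)f\Big(\frac x{\e_n},v_n(x)\Big)\,dx\to\int_\Om\eta\,d\bn[f]
\qquad\text{for all }\eta\in C_c(\Om),\ f\in E_p .
\end{equation}
If this holds for all $\eta\in C(\overline\Om)$, we say that $\bn$ is generated \emph{up to the boundary}. Our main result is the following.

\begin{thm}\label{main}
Let $1\le p\le\infty$, let $\Om\subset\R^N$ be bounded and open, and let $\bn$ be a two-scale Young measure of order $p$ with barycenter $v$. Then $\bn$ is generated at some scale by $\A$-free fields if and only if the following conditions hold:
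\begin{itemize}
\item[i)] $\A v=0$ in $\Om$;
\item[ii)] for $\LL^N$-a.e.\ $x\in\Om$ and every $f\in E_p$,
$$\la\mu_x,f\ra\ge f_\hm(v^a(x));$$
\item[iii)] for $\lambda^s$-a.e.\ $x\in\Om$ and every $g\in E_p$ that is positively $p$-homogeneous in $\xi$,
$$\la\nu^\infty_x,g\ra\ge g_\hm\Big(\frac{dv^s}{d\lambda^s}(x)\Big).$$
\end{itemize}
In this case $\bn$ is generated at every scale, up to the boundary, by $\A$-free fields $v_n$ such that $v_n-v$, extended by zero, is $\A$-free in $\R^N$. If $p=\infty$ and a compact convex set $K$ contains the supports of the $\nu_{(x,y)}$, one can also achieve $\|\dist(v_n,K)\|_{L^\infty(\Om)}\to0$.
\end{thm}

If $\A=\operatorname{curl}$ and $v$ is a gradient, then the $v_n$ are gradients. For $1<p<\infty$ and $\lambda=0$ we recover the class of \cite{BBS}, without the Lipschitz boundary and without their hypothesis on the corrector (Remark \ref{recover}). For $p=1$, sequences of measures, and in particular of $BV$ derivatives, generate the same class (Remark \ref{measures}). Condition iii) is a true two-scale restriction: it can fail although it holds for all convex $g$ and for all $g$ independent of $y$ (Example \ref{example}). The constant rank hypothesis cannot simply be dropped (Remark \ref{rank}). As in \cite{KRa}, we do not describe the mass that a sequence may leave on $\partial\Om$.

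The case $p=\infty$ requires a truncation that preserves the constraint. For gradients this is Zhang's lemma \cite{Z}, based on \cite{AF} and sharpened by M\"uller \cite{Mu2}. Gallenm\"uller \cite{G} treated potentials of first or second order. Truncations in $L^1$ that modify the field only on a small set were built by Schiffer \cite{Sch} for closed forms, and by Behn, Gmeineder \& Schiffer \cite{BGS} for symmetric solenoidal fields in $\R^3$. The latter authors conjectured that they exist under constant rank over $\mathbb C$. We show that constant rank over $\R$ is enough, and we obtain M\"uller's sharp bound.

\begin{thm}\label{trunc}
Let $X=\R^N$ or $X=\R^N/T\Z^N$, let $K\subset V$ be nonempty, compact and convex, and let $\gamma>0$. There is $C=C(\A,K,\gamma)$ with the following property. For every $\A$-free $w\in L^1_{\rm loc}(X;V)$ with $\dist(w,K)\in L^1(X)$ there is an $\A$-free field $w'$ such that
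$$\dist(w',K)\le\gamma\ \text{ a.e.},\qquad |\{w'\ne w\}|+\|w'-w\|_{L^1(X)}\le C\int_X\dist(w,K)\,dx .$$
\end{thm}

The proof of Theorem \ref{main} follows the scheme of \cite{KP2,BBS}: a Hahn--Banach argument for homogeneous measures, and then an approximation. The smoothing of $\lambda^s$ is inspired by \cite{KRa}. The necessity of iii) for $p=1$ is proved without blow-up, by perturbing an almost optimal microstructure with a small multiple of $v_n$. A related use of derivatives of the integrand appears, for diffuse concentrations at one scale, in \cite{KRa2}. Both theorems rely on a local representation of $\A$-free fields by compactly supported kernels.

As an application we represent the homogenized energy.

\begin{thm}\label{gamma}
Let $1\le p<\infty$ and let $F\in C(\overline\Om;E_p)$ satisfy $F(x,y,\xi)\ge\alpha|\xi|^p$ for some $\alpha>0$. Consider \eqref{Fe} on the $\A$-free fields of $L^p(\Om;V)$, with the weak convergence of $L^p$ if $p>1$ and the weak* convergence of measures if $p=1$. At every $\A$-free $v$ (a finite measure if $p=1$), $\mathcal F_\e$ $\Gamma$-converges sequentially to
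\begin{equation}\label{rep}
\min_{\bn\in\mathcal M_v}\bn[F](\Om)=\int_\Om F_\hm(x,v^a)\,dx+\int_\Om(F^\infty)_\hm\Big(x,\frac{dv^s}{d|v^s|}\Big)\,d|v^s| ,
\end{equation}
where $\mathcal M_v$ is the set of two-scale Young measures of order $p$ with barycenter $v$ that satisfy {\rm ii)} and {\rm iii)}.
\end{thm}

The left-hand side extends the formula of \cite{BBS}, where less regularity in $(x,y)$ is required. Formulas like the right-hand side are known for gradients \cite{B,Mu,DG}, for first order operators \cite{BFL,FKr,MMS}, and for convex integrands of linear growth \cite{AD}.

Section 2 contains the preliminary material. Theorem \ref{trunc} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{gamma} in Section 5.

\section{Some preliminaries}

\subsection{Notation}
We write $Q:=(0,1)^N$ and $|A|:=\LL^N(A)$. The symbol $\fint$ without a domain denotes the mean of a periodic function. For a measure, the $L^1$ norm means the total variation. For an operator $\B$ and a smooth function $\eta$, we put $[\B,\eta]\phi:=\B(\eta\phi)-\eta\B\phi$. The wave cone is $\Lambda:=\bigcup_{\zeta\ne0}\ker\mathbb A(\zeta)$. By the theorem of De Philippis \& Rindler \cite{DR}, every $\A$-free measure $v$ satisfies
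\begin{equation}\label{DPR}
\frac{dv^s}{d|v^s|}\in\Lambda\qquad|v^s|\text{-a.e.}
\end{equation}
We use the Riemann--Lebesgue lemma in the following form \cite[Lemma 5.2]{Al}: if $h$ is an $L^1$ function on $\Om$ with values in the continuous $T\Z^N$-periodic functions, then $\int_\Om h(x,x/\e)\,dx\to\int_\Om\fint h(x,y)\,dy\,dx$.

\subsection{Two-scale Young measures}
Let $p<\infty$. We give $E_p$ the norm $\|f\|:=\sup|f|/(1+|\xi|^p)$. Division by $1+|\xi|^p$ identifies $E_p$ with the continuous functions on the product of $Y$ and the compactification of $V$ by the sphere at infinity. Hence $E_p$ is separable, and $\|\mu\|=\la\mu,1+|\xi|^p\ra$ for positive $\mu\in E_p'$. For $f\in E_p$ and $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{cont}
|f(y,\xi+b)-f(y,\xi)|\le\delta(1+|\xi|^p)+C_\delta|b|^p .
\end{equation}
Indeed, this follows from uniform continuity when $|b|/(1+|\xi|)$ is small, and from the growth bound otherwise.

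A positive measure $m$ on $Y\times S$ acts on $E_p$ by $\la m,f\ra:=\int f^\infty dm$, and we put $\bar m:=\la m,\xi\ra$. Thus $\bar m=\int\xi\,dm$ if $p=1$, and $\bar m=0$ if $p>1$. In both cases $v^s=\bar\nu_x^\infty\lambda^s$.

Given a scale, every bounded sequence in $L^p$ has a subsequence that generates a two-scale Young measure. This is the representation theorem of \cite{AD}, applied to $|v_n|^{p-1}v_n$. By density, \eqref{gen} extends to integrands $F\in C_c(\Om;E_p)$, and to $F\in C(\overline\Om;E_p)$ in the case of generation up to the boundary; $\bn[F]$ is defined by using $F(x,\cdot,\cdot)$ at the point $x$. Generation up to the boundary need only be tested on dense sequences of functions $\eta$ and $f$ that include $\eta=1$ and $f=1+|\xi|^p$. This justifies the diagonal arguments below.

By mollification, periodic $\A$-free fields in $L^p_{\rm loc}$ with mean zero are admissible in \eqref{fhom}. If $f\in E_1$ is Lipschitz in $\xi$, uniformly in $y$, then $f_\hm$ is either Lipschitz or identically $-\infty$.

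\begin{lemma}\label{dense}
Let $p<\infty$, $\mu\in E_p'$ and $z\in V$. If $\la\mu,f\ra\ge f_\hm(z)$ for all $f$ in a dense subset of $E_p$, then this holds for all $f\in E_p$.
\end{lemma}

\begin{proof}
Approximating $f+j^{-1}(1+|\xi|^p)$, we find $f_j\to f$ in the dense subset with $f_j\ge f$. Then $\la\mu,f_j\ra\ge(f_j)_\hm(z)\ge f_\hm(z)$.
\end{proof}

\subsection{Local potentials}
We recall the potential of Rai\c t\u a \cite{Ra}; see also \cite{AS}. Let $a_1,\dots,a_r$ be the nonzero eigenvalues of $\mathbb M(\zeta):=\mathbb A(\zeta)^T\mathbb A(\zeta)$, and put
$$c:=a_1\cdots a_r,\qquad\mathbb B:=(a_1I-\mathbb M)\cdots(a_rI-\mathbb M).$$
Up to sign, the elementary symmetric functions of the $a_i$ are coefficients of the characteristic polynomial of $\mathbb M$. So $c$ and $\mathbb B$ are homogeneous polynomials of degree $l:=2kr$, and $c>0$ away from $0$. Moreover $\mathbb A\mathbb B=0$, and $cI-\mathbb B$ is a polynomial left multiple of $\mathbb A$. Thus $L:=c(\partial)$ is a scalar elliptic operator, and $\B:=\mathbb B(\partial)$ satisfies
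\begin{equation}\label{LB}
\A\B=0,\qquad\B w=Lw\ \text{ in every open set where }\A w=0 .
\end{equation}
If $r=0$ we take $\B=L=\Delta$ and $l=2$.

\begin{lemma}\label{kernel}
For every $\delta>0$ there are $\kappa\in W^{l-1,1}(\R^N)$, $\rho\in C_c^\infty(\R^N)$ and a continuous probability density $\rho^+$, all supported in the unit ball, such that
$$L\kappa=\delta_0-\rho,\qquad\|\rho-\rho^+\|_{L^1}\le\delta .$$
\end{lemma}

\begin{proof}
The function $|B_R|^{-1}1_{B_{R+1}}*1_{B_R}$ equals $1$ on $B_1$. By Plancherel's theorem, its inverse Fourier transform has $L^1$ norm at most $(1+1/R)^{N/2}$. Taking $R$ large and mollifying, we obtain an even $\varphi\in C_c^\infty$ with $\varphi=1$ near $0$ and $\|\check\varphi\|_{L^1}<1+\delta/2$.

Define $\kappa_0$ by $\hat\kappa_0(\zeta):=(1-\varphi(\zeta))/c(2\pi i\zeta)$, so that $L\kappa_0=\delta_0-\check\varphi$. The dyadic piece of $\hat\kappa_0$ at frequency $2^j$ contributes $O(2^{j(|\alpha|-l)})$ to $\|\partial^\alpha\kappa_0\|_{L^1}$. Hence $\kappa_0\in W^{l-1,1}$. By elliptic regularity, $\kappa_0$ is smooth away from $0$.

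Let $\chi_t:=\chi(\cdot/t)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ near $0$, and put
$$\kappa:=\chi_t\kappa_0,\qquad\rho:=\delta_0-L\kappa=\chi_t\check\varphi-[L,\chi_t]\kappa_0 .$$
Then $\rho\in C_c^\infty$, $\int\rho=1$, and $\rho\to\check\varphi$ in $L^1$ as $t\to\infty$. For large $t$, the density $\rho^+:=|\rho|/\|\rho\|_{L^1}$ satisfies $\|\rho-\rho^+\|_{L^1}\le2(\|\rho\|_{L^1}-1)\le\delta$. A dilation brings the supports into the unit ball.
\end{proof}

Put $\kappa_s:=s^{l-N}\kappa(\cdot/s)$ and $\rho_s:=s^{-N}\rho(\cdot/s)$, and define $\rho_s^+$ like $\rho_s$. Let $\eta\in C_c^\infty$, and let $w$ be a function or a measure that is $\A$-free near $\supp\eta+\overline B_s$. By \eqref{LB}, $\B(\kappa_s*w)=w-\rho_s*w$ near $\supp\eta$. Therefore
\begin{equation}\label{cut}
\B(\eta\,\kappa_s*w)=\eta w-R_{\eta,s}w,\qquad R_{\eta,s}w:=\eta\,\rho_s*w-[\B,\eta](\kappa_s*w).
\end{equation}
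The commutator contains only derivatives of $\kappa_s$ of order less than $l$. So, for $1\le p\le\infty$,
\begin{equation}\label{comm}
\|[\B,\eta](\kappa_s*w)\|_{L^p}\le C_\kappa\sum_{j=1}^ls^j\|\nabla^j\eta\|_{L^\infty}\,\|w\|_{L^p(\supp\eta+\overline B_s)} .
\end{equation}
All the kernels in $R_{\eta,s}$ can be approximated in $L^1$ by continuous ones. Hence, if $p<\infty$ and a sequence $w_n$ bounded in $L^p$ converges to $w$ as distributions, then $R_{\eta,s}w_n\to R_{\eta,s}w$ \emph{strongly} in $L^p$. This includes the case where $p=1$ and $w$ is a measure. Unless $\delta$ is specified, we use the kernels given by $\delta=1$.

\begin{lemma}\label{test}
Let $1\le p\le\infty$, $f\in E_p$, $z\in V$ and $w\in\W$. Let $D$ be an open cube with sides parallel to the axes. Let $\phi_n\in L^1$ be supported in a fixed compact subset of $D$, with $\B\phi_n\in L^p$. Then
$$|D|f_\hm(z)\le\liminf_{n\to\infty}\int_Df\Big(\frac x{\e_n},z+w\Big(\frac x{\e_n}\Big)+\B\phi_n\Big)\,dx .$$
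\end{lemma}

\begin{proof}
Let $T$ be a period of $w$. Choose cubes $D_n\subset D$ made of cells of the grid $\e_nT\Z^N$, with $|D\setminus D_n|\to0$. For large $n$, $\phi_n$ is compactly supported in $D_n$. After dilation by $1/\e_n$, the $D_n$-periodic extension of $w(\cdot/\e_n)+\B\phi_n$ is admissible in \eqref{fhom}. On $D\setminus D_n$ the integrand is uniformly bounded.
\end{proof}

\section{Proof of Theorem \ref{trunc}}

Let $K\subset\overline B_M$ and $\beta:=\dist(w,K)$. We shall choose $\delta>0$, $\theta\in(0,1/40)$ and $\tau\in(0,\gamma)$, in this order, depending only on $\A$, $K$ and $\gamma$. Let $\kappa,\rho,\rho^+$ be given by Lemma \ref{kernel}. Functions on the torus are regarded as periodic functions on $\R^N$; in that case measures and norms are taken over one period.

\emph{Step 1. The construction.} Let $O$ be the union of the open balls on which the mean of $\beta$ exceeds $\tau$. By the maximal inequality and Lebesgue's theorem,
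$$|O|\le C\tau^{-1}\|\beta\|_{L^1},\qquad\beta\le\tau\ \text{ a.e.\ outside }O .$$
If $O=\R^N$, which can only happen in the periodic case, any constant $w'\in K$ will do. Otherwise, take a Whitney decomposition of $O$ into dyadic cubes $Q_i$ of side $d_i$, with a partition of unity $\{\chi_i\}$; see \cite[Chapter VI, \S1]{St}. It has the following properties:
\begin{itemize}
\item $\dist(Q_i,\R^N\setminus O)$ is comparable to $d_i$, and the cubes $\frac65Q_i$ lie in $O$ and have bounded overlap;
\item $\supp\chi_i\subset\frac98Q_i$ and $|\nabla^j\chi_i|\le C_jd_i^{-j}$;
\item if $\supp\chi_i$ meets $Q_{i_0}$, then $d_i/d_{i_0}\in\{\frac14,\frac12,1,2,4\}$.
\end{itemize}
In the periodic case we use the dyadic grid generated by $(0,T)^N$, so that the construction is periodic. Put $s_i:=\theta d_i$ and
$$w':=w-\sum_i\B(\chi_i\,\kappa_{s_i}*w).$$
By \eqref{cut} and \eqref{comm}, the $i$-th term has $L^1$ norm at most $C_\delta\int_{\frac65Q_i}|w|$. The series therefore converges in $L^1$. Its sum is $\A$-free and vanishes a.e.\ outside $O$, and
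$$\|w'-w\|_{L^1}\le C_\delta\int_O|w|\,dx\le C_\delta\big(M|O|+\|\beta\|_{L^1}\big).$$
It remains to bound $\dist(w',K)$ in $O$.

\emph{Step 2. The pointwise bound.} Let $x\in Q_{i_0}$ and $s:=s_{i_0}$. In $O$ we have $\sum_i\chi_i=1$, and hence $\sum_i[\B,\chi_i]=0$. So \eqref{cut} gives, for a.e.\ such $x$,
\begin{equation}\label{wprime}
w'(x)=\sum_i\chi_i(x)\,\rho_{s_i}*w(x)-\sum_i[\B,\chi_i]\big((\kappa_{s_i}-\kappa_s)*w\big)(x).
\end{equation}
The ball $B(x,4s)$ lies in a ball of radius $Cd_{i_0}$ that is not contained in $O$. Thus
$$\fint_{B(x,4s)}\beta\,dx'\le C\theta^{-N}\tau .$$
Let $w_K$ be the pointwise projection of $w$ onto $K$. By convexity, $\rho^+_{s_i}*w_K(x)\in K$. For the indices that contribute to \eqref{wprime},
$$|\rho_{s_i}*w(x)-\rho_{s_i}^+*w_K(x)|\le\delta M+C_\delta\theta^{-N}\tau .$$
The first sum in \eqref{wprime} is therefore within this distance of $K$.

For the second sum, note that $L(\kappa_t-\kappa)=\rho-\rho_t$ is smooth. By elliptic regularity, $\kappa_t-\kappa\in C_c^\infty$. Only five ratios $t=s_i/s$ occur, so $|\nabla^j(\kappa_{s_i}-\kappa_s)|\le C_\delta s^{l-j-N}1_{B_{4s}}$ for $j<l$. The second sum is thus bounded by
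$$C_\delta\sum_{j<l}\Big(\frac s{d_{i_0}}\Big)^{l-j}\fint_{B(x,4s)}|w|\,dx'\le C_\delta\theta\,(M+\theta^{-N}\tau).$$
Altogether $\dist(w'(x),K)\le\delta M+C_\delta\theta M+C_\delta\theta^{-N}\tau$. Successive choices of $\delta$, $\theta$ and $\tau$ make each term at most $\gamma/3$. \qed

\begin{rmk}\label{local}
(a) The proof uses the equation $\A w=0$ only in $O$, and it shows that $w'-w$ is $\A$-free in $\R^N$ and vanishes outside $O$. By its definition, $O$ lies within distance $C\|\beta\|_{L^1}^{1/N}$ of $\{\beta>0\}$.

(b) Apply the theorem to $w/M$, with $K=\overline B_1$ and $\gamma=1$. For every $M>0$ we obtain an $\A$-free field $w^M$ such that
\begin{equation}\label{level}
|w^M|\le2M,\qquad M|\{w^M\ne w\}|+\|w^M-w\|_{L^1}\le C(\A)\int_X(|w|-M)_+\,dx .
\end{equation}
This is the type of truncation considered in \cite{Sch,BGS}.
\end{rmk}

\section{Proof of Theorem \ref{main}}

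\subsection{Necessity}
Let $\A$-free fields $v_n$ generate $\bn$ at scale $\{\e_n\}$. Put $q:=p$ if $p<\infty$ and $q:=1$ if $p=\infty$, and let $\mathfrak m:=\bn[1+|\xi|^q]$. Since $v_n\to v$ as distributions, i) holds.

\begin{lemma}
Condition {\rm ii)} holds.
\end{lemma}

\begin{proof}
Let $D_r$ be the open cube of side $r$ centered at $x_0$, and let $z:=v^a(x_0)$. By differentiation of measures and separability, a.e.\ $x_0$ satisfies, as $r\to0$,
$$\|v-z\|^q_{L^q(D_r)}=o(r^N),\qquad r^{-N}\bn[f](D_r)\to\la\mu_{x_0},f\ra\quad\text{for all }f\in E_p .$$
Fix such a point, $f\in E_p$ and $\theta\in(0,1)$. Take $\eta_0\in C_c^\infty(D_1;[0,1])$ equal to $1$ on $D_\theta$, and $0<s_0<\dist(\supp\eta_0,\partial D_1)$. Let $\eta$ be the corresponding rescaled function on $D_r$, and let $s:=s_0r$. Then $e_n:=R_{\eta,s}(v_n-z)$ converges in $L^q$ to $e:=R_{\eta,s}(v-z)$. By \eqref{comm}, $\|e\|_{L^q}^q=o(r^N)$. Lemma \ref{test} and \eqref{cut} give
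$$r^Nf_\hm(z)\le\liminf_{n\to\infty}\int_{D_r}f\Big(\frac x{\e_n},z+\eta(v_n-z)-e_n\Big)\,dx .$$
We remove $e_n$ by \eqref{cont}. For $p=\infty$, the $e_n$ are bounded uniformly in $n$ and $r$ by \eqref{comm}, so \eqref{cont} applies with exponent $1$. Next we replace $z+\eta(v_n-z)$ by $v_n$, which changes the integrand only outside $D_{\theta r}$. If $\mathfrak m(\partial D_r)=0$, we get
$$r^Nf_\hm(z)\le\bn[f](D_r)+C\,\mathfrak m(D_r\setminus D_{\theta r})+C\delta\,\mathfrak m(D_r)+C_{\delta,\theta}\|e\|^q_{L^q},$$
with $C$ independent of $r$, $\delta$ and $\theta$. Divide by $r^N$, and let $r\to0$, $\delta\to0$ and $\theta\to1$ in turn.
\end{proof}

\begin{lemma}
Condition {\rm iii)} holds.
\end{lemma}

\begin{proof}
We may assume $p<\infty$. Below, $D\subset\subset\Om$ is a cube, $0\le\eta\in C_c^\infty(D)$ and $0<s<\dist(\supp\eta,\partial D)$.

\emph{Step 1. The case $p>1$.} By homogeneity, $g_\hm(0)\in\{0,-\infty\}$. The set of $g$ with $g_\hm(0)=0$ is separable, so it suffices to treat one such $g$. Apply Lemma \ref{test} to $\phi_n:=\eta\,\kappa_s*(v_n-v)$. Since $R_{\eta,s}(v_n-v)\to0$ in $L^p$, we obtain
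$$\liminf_{n\to\infty}\int_D\eta^p\,g(x/\e_n,v_n-v)\,dx\ge0 .$$
By \eqref{cont}, the measure $\bn[g]+\delta\mathfrak m+C_\delta|v|^p\LL^N$ is then nonnegative. Its singular part gives $\la\nu_x^\infty,g\ra\ge-\delta$ for $\lambda^s$-a.e.\ $x$, and $\delta$ is arbitrary.

\emph{Step 2. A supergradient for $p=1$.} Call $f\in E_1$ \emph{regular} if $\nabla_\xi f$ is continuous and, for some constant $c_f$, is bounded by $c_f$ and $c_f$-Lipschitz in $\xi$. Regular integrands are dense in $E_1$: mollify in $\xi$ the functions $(1+|\xi|)h(y,\xi/(1+|\xi|))$ with $h$ Lipschitz.

Fix $z\in V$ and a regular $f$ with $f_\hm$ finite. Let $\{w_j\}\subset\W$ be a minimizing sequence in \eqref{fhom}. We may assume that $\sigma_j:=\fint\nabla_\xi f(y,z+w_j)\,dy$ converges to some $\sigma\in V$. For $b\in V$, Taylor's formula gives
\begin{equation}\label{taylor}
\fint f(y,z+w_j+b)\,dy\le\fint f(y,z+w_j)\,dy+\sigma_j\cdot b+c_f|b|^2 ,
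\end{equation}
and therefore
\begin{equation}\label{super}
f_\hm(z+b)\le f_\hm(z)+\sigma\cdot b+c_f|b|^2 .
\end{equation}

\emph{Step 3.} We claim that
\begin{equation}\label{claim}
\sigma\cdot\bar\nu_x^\infty\le\la\nu_x^\infty,f\ra\qquad\text{for }\lambda^s\text{-a.e.\ }x .
\end{equation}
The fields $e_n:=R_{\eta,s}v_n$ converge in $L^1$ to $e:=R_{\eta,s}v$. Integrating \eqref{cut} shows that $\int_De\,dx=\int\eta\,dv$. Fix $\tilde e\in C(\overline D;V)$, $t>0$ and $j$, and put $a_n(x):=z+w_j(x/\e_n)-t\tilde e(x)$. Let $M:=\sup_n\|a_n\|_{L^\infty}$ and
$$G(y,\xi):=\max_{|a|\le M}\big(f(y,a+\xi)-f(y,a)\big).$$
Then $G$ is $c_f$-Lipschitz in $\xi$, $G(y,0)=0$, and $G-f$ is bounded. In particular $G\in E_1$ and $G^\infty=f^\infty$. Lemma \ref{test}, applied to $w_j$ and $\phi_n:=t\eta\,\kappa_s*v_n$, yields
$$|D|f_\hm(z)\le\lim_{n\to\infty}\int_D\Big[f\Big(\frac x{\e_n},a_n\Big)+G\Big(\frac x{\e_n},t\eta v_n\Big)\Big]dx+tc_f\|e-\tilde e\|_{L^1(D)} .$$
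By the Riemann--Lebesgue lemma and \eqref{taylor}, the limit of the term with $f$ is at most
$$|D|\fint f(y,z+w_j)\,dy-t\sigma_j\cdot\int_D\tilde e\,dx+c_ft^2\|\tilde e\|_{L^2(D)}^2 .$$
The integrand $G(y,t\eta(x)\xi)$ belongs to $C_c(\Om;E_1)$. So the limit of the term with $G$ is at most
$$t\int\eta\,\la\nu_x^\infty,f\ra\,d\lambda^s+tc_f\int\eta\,\|\mu_x\|\,dx .$$
Let $j\to\infty$ and cancel $|D|f_\hm(z)$. Then divide by $t$, let $t\to0$, and finally let $\tilde e\to e$ in $L^1$. We arrive at
$$\sigma\cdot\int\eta\,dv\le\int\eta\,\la\nu_x^\infty,f\ra\,d\lambda^s+c_f\int\eta\,\|\mu_x\|\,dx .$$
Since $D$ and $\eta$ are arbitrary, this is an inequality between measures on $\Om$. Its singular part is \eqref{claim}.

\emph{Step 4. Conclusion for $p=1$.} Let $f$ run through a countable dense set of regular integrands, and $z$ through a countable dense subset of $V$. Outside one $\lambda^s$-null set, \eqref{super} and \eqref{claim} give
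$$f_\hm(z+t\bar\nu_x^\infty)\le f_\hm(z)+t\la\nu^\infty_x,f\ra+c_ft^2\qquad\text{for all }t>0 .$$
This is trivial if $f_\hm\equiv-\infty$, and by continuity it extends to all $z$. Apply it $i$ times with $t=1/i$, starting from $z=0$, and let $i\to\infty$:
$$f_\hm(\bar\nu_x^\infty)\le f_\hm(0)+\la\nu^\infty_x,f\ra\le\int_Yf(y,0)\,dy+\la\nu_x^\infty,f\ra .$$
By Lemma \ref{dense}, the outer inequality holds for all $f\in E_1$. For homogeneous $f$ it is iii).
\end{proof}

\begin{rmk}\label{measures}
These proofs only require that, on each compact subset of $\Om$, the $v_n$ be $\A$-free for large $n$. Suppose that $p=1$ and that the $v_n$ are $\A$-free measures of bounded mass, with $f^\infty$ acting on their singular parts in \eqref{gen}. By Reshetnyak's continuity theorem (see \cite{KR}), mollifications of $v_n$ at sufficiently small radii generate the same $\bn$. So i)--iii) are necessary for such sequences too.
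\end{rmk}

\subsection{Sufficiency}
We assume $p<\infty$ until \S\ref{infty}.

\subsubsection{Homogeneous case}
For $z\in V$ and a bounded periodic field $w$, put $\la\mu_{z,w},f\ra:=\fint f(y,z+w(y))\,dy$. Define
$$H(z):=\{\mu\in E_p':\ \la\mu,f\ra\ge f_\hm(z)\text{ for all }f\in E_p\}.$$
Let $\W_0\subset\W$ consist of the $T\Z^N$-periodic extensions of the fields $\B\phi$, where $T\in\mathbb N$ and $\phi\in C_c^\infty((0,T)^N;V)$.

\begin{lemma}\label{homo}
There is a sequence $\{w_j\}\subset\W_0$ such that, for every $z$, the set $H(z)$ is the weak* closure of $\{\mu_{z,w_j}\}_j$. In particular, every $\mu\in H(z)$ is positive and satisfies $\la\mu,1\ra=1$ and $\la\mu,\xi\ra=z$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the weak* closure of $\{\mu_{z,w}:w\in\W_0\}$. Any two elements of $\W_0$ have a common period $T$. Divide $(0,jT)^N$ into $j^N$ cubes of side $T$, and use the first potential on $i$ of them and the second on the rest. This produces the convex combination with weight $i/j^N$. Hence $\mathcal H$ is convex.

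Let $w\in\W$ have period $T$, and let $\phi$ be the periodic solution of $L\phi=w$ with mean zero. Then $L\A\phi=0$, so $\A\phi=0$, and $\B\phi=w$ by \eqref{LB}. Cut $\phi$ off in a layer of width $1$ along the boundary of $(0,jT)^N$, and let $j\to\infty$. This shows that $\mu_{z,w}\in\mathcal H$.

Consequently $\inf_{\mu\in\mathcal H}\la\mu,f\ra=f_\hm(z)$ for all $f$, and the Hahn--Banach theorem gives $\mathcal H=H(z)$. To obtain the $w_j$, take for each $T$ a countable $C^l$-dense set of potentials.
\end{proof}

\subsubsection{The nonhomogeneous case}
We begin with measures that have no singular part.

\begin{lemma}\label{ac}
Let $v\in L^p(\Om;V)$. Let $x\mapsto\mu_x\in H(v(x))$ be weak* measurable, with $\int_\Om\|\mu_x\|\,dx<\infty$. For every $\{\e_n\}\to0$ there are $\phi_n\in C_c^\infty(\Om;V)$ such that
$$\int_\Om\eta\,f\Big(\frac x{\e_n},v+\B\phi_n\Big)\,dx\to\int_\Om\eta\,\la\mu_x,f\ra\,dx\qquad\text{for all }\eta\in C(\overline\Om),\ f\in E_p .$$
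\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to obtain the limit up to an arbitrarily small error for finitely many integrands $f_1,\dots,f_I$. Fix $\delta>0$. Let $A_j$ be the set of points $x$ at which $j$ is the first index with
$$|\la\mu_{v(x),w_j}-\mu_x,f_i\ra|<\delta\qquad\text{for all }i\le I .$$
By Lemma \ref{homo}, these measurable sets partition $\Om$. Choose compact sets $K_j\subset A_j$, $j\le J$, such that $A:=\Om\setminus\bigcup_{j\le J}K_j$ satisfies $\int_A(\|\mu_x\|+1+|v|^p)\,dx<\delta$.

Write $w_j=\B\psi_j$, with $\psi_j$ as in the definition of $\W_0$, extended with period $T_j$. On each closed cell of the grid $\e_nT_j\Z^N$ that meets $K_j$, put $\phi_n:=\e_n^l\psi_j(\cdot/\e_n)$. Put $\phi_n:=0$ elsewhere. For large $n$, the cells used for different $j$ are disjoint and lie in $\Om$. The fields $\B\phi_n$ are uniformly bounded, and they agree with $\sum_{j\le J}1_{K_j}w_j(\cdot/\e_n)$ outside a set whose measure tends to $0$. By the Riemann--Lebesgue lemma, the integrals with $f=f_i$ converge to
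$$\sum_{j\le J}\int_{K_j}\eta\,\la\mu_{v(x),w_j},f_i\ra\,dx+\int_A\eta\,\la\mu_{v(x),0},f_i\ra\,dx .$$
This differs from $\int_\Om\eta\la\mu_x,f_i\ra\,dx$ by at most $\delta\|\eta\|_{L^\infty}(|\Om|+\|f_i\|)$.
\end{proof}

For $b\in V$ define $\la\tau_b\mu,f\ra:=\la\mu,f(\cdot,\cdot+b)\ra$, so that $H(z+b)=\tau_bH(z)$. For $\mu\in H(z)$, \eqref{cont} gives
\begin{equation}\label{shift}
|\la\tau_b\mu-\mu,f\ra|\le\delta\|\mu\|+C_\delta|b|^p .
\end{equation}
Let $\RR$ be the set of finite positive measures $m$ on $Y\times S$ such that
$$H(z)+m\subset H(z+\bar m)\qquad\text{for all }z\in V .$$
The next lemma will allow us to average the singular part of $\bn$.

\begin{lemma}\label{cone}
The set $\RR$ is a weak* closed convex cone. It contains every positive measure $m$ such that $\bar m\in\Lambda$ and $\la m,g\ra\ge g_\hm(\bar m)$ for all positively $p$-homogeneous $g\in E_p$.
\end{lemma}

\begin{proof}
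It is clear that $\RR$ is stable under addition. The adjoint of $f\mapsto f(\cdot,t\,\cdot)$ maps $H(z)$ onto $H(tz)$ and $m$ to $t^pm$, so $\RR$ is a cone. Moreover, $m\in\RR$ if and only if $\tau_{-\bar m}\mu+m\in H(z)$ for all $z$ and all $\mu\in H(z)$. By \eqref{shift}, this is a closed condition.

Let $m$ be as in the statement. By Lemma \ref{dense}, it suffices to prove
\begin{equation}\label{rec}
f_\hm(z+\bar m)\le f_\hm(z)+\la m,f\ra
\end{equation}
for a dense set of $f$. Testing $f_\hm(z+t\bar m)$ with $tw$, where $w\in\W$, we find
\begin{equation}\label{slope}
\limsup_{t\to\infty}t^{-p}f_\hm(z+t\bar m)\le(f^\infty)_\hm(\bar m)\le\la m,f\ra .
\end{equation}
If $p>1$, then $\bar m=0$. So either $f_\hm(z)=-\infty$ or $\la m,f\ra\ge0$, and \eqref{rec} follows.

If $p=1$, we may assume that $f$ is Lipschitz in $\xi$ and that $f_\hm$ is finite, hence Lipschitz. Then \eqref{rec} follows from \eqref{slope} once we know that $f_\hm$ is convex in the directions of $\Lambda$. It is enough to show that $2f_\hm(z)\le f_\hm(z+b)+f_\hm(z-b)$ for $b\in\ker\mathbb A(\zeta)$. By constant rank, this kernel depends continuously on $\zeta\ne0$, so we may take $\zeta\in\Z^N\setminus\{0\}$.

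The field $u(x):=z+b\operatorname{sign}\sin(2\pi x\cdot\zeta)$ is $\Z^N$-periodic and $\A$-free, with mean $z$. Given $\mu^\pm\in H(z\pm b)$, apply Lemma \ref{ac} on $Q$, with $\e_n=1/n$ and with $\mu_x=\mu^\pm$ where $u(x)=z\pm b$. After dilation by $n$, the periodic extension of $u-z+\B\phi_n$ is admissible in \eqref{fhom}. Hence $2f_\hm(z)\le\la\mu^+,f\ra+\la\mu^-,f\ra$. It remains to take the infimum over $\mu^\pm$.
\end{proof}

\begin{proof}[Proof of sufficiency for $p<\infty$]
Assume i)--iii), and fix a scale. By ii), $\mu_x\in H(v^a(x))$ for a.e.\ $x$. Since $v^s=\bar\nu_x^\infty\lambda^s$, \eqref{DPR} shows that $\bar\nu_x^\infty\in\Lambda$ for $\lambda^s$-a.e.\ $x$. By iii) and Lemma \ref{cone}, $\nu_x^\infty\in\RR$ for $\lambda^s$-a.e.\ $x$.

Fix $\delta>0$ and the corresponding kernels of Lemma \ref{kernel}. Let $\{\eta_i\}_{i\ge1}\subset C_c^\infty(\Om)$ be a locally finite partition of unity, and let $0<s_i<\min\{\delta,\dist(\supp\eta_i,\partial\Om)\}$. Define
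$$m_x:=\sum_i\int_\Om\rho^+_{s_i}(x-x')\,\eta_i(x')\,\nu^\infty_{x'}\,d\lambda^s(x').$$
Then $\int_\Om\|m_x\|\,dx=\lambda^s(\Om)$. Since $\RR$ is a closed convex cone, $m_x\in\RR$ for a.e.\ $x$. As $\delta\to0$, for any such choice of the $s_i$,
\begin{equation}\label{mconv}
\int_\Om\eta\,\la m_x,f\ra\,dx\to\int_\Om\eta\,\la\nu_x^\infty,f\ra\,d\lambda^s\qquad\text{for all }\eta\in C(\overline\Om),\ f\in E_p .
\end{equation}

We next construct an $\A$-free field $\tilde v\in L^p(\Om;V)$ of the form $\tilde v(x)=v^a(x)+\bar m_x+h(x)$, with $h$ small. If $p>1$, take $\tilde v:=v$ and $h:=0$. If $p=1$, put
$$\tilde v:=v-\sum_i\B(\eta_i\,\kappa_{s_i}*v)=\sum_iR_{\eta_i,s_i}v .$$
For fixed $i$, \eqref{comm} and the uniform continuity of $\eta_i$ show that $R_{\eta_i,s}v-\rho_s*(\eta_iv)\to0$ in $L^1$ as $s\to0$. Also $\rho_s*(\eta_iv^a)\to\eta_iv^a$ in $L^1$. We can therefore choose $s_i$ so small that
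$$\big\|R_{\eta_i,s_i}v-\eta_iv^a-\rho^+_{s_i}*(\eta_iv^s)\big\|_{L^1}\le2^{-i}\delta+\delta\int\eta_i\,d|v^s| .$$
Both series defining $\tilde v$ then converge in total variation. Hence $\tilde v\in L^1$, and $\tilde v-v$, extended by zero, is $\A$-free in $\R^N$. Since $\bar m_x=\sum_i\rho_{s_i}^+*(\eta_iv^s)(x)$, the field $\tilde v$ has the required form, with $\|h\|_{L^1}\le\delta(1+|v^s|(\Om))$.

In both cases, the definition of $\RR$ gives
$$\tilde\mu_x:=\tau_{h(x)}\mu_x+m_x\in H(\tilde v(x))\qquad\text{for a.e.\ }x ,$$
and $\|\tilde\mu_x\|$ is integrable. Lemma \ref{ac} provides $\A$-free fields $\tilde v+\B\phi_n$ that generate $\{\tilde\mu_x\}$ up to the boundary. By \eqref{shift} and \eqref{mconv}, $\int_\Om\eta\la\tilde\mu_x,f\ra\,dx\to\int_\Om\eta\,d\bn[f]$ as $\delta\to0$. A diagonal sequence has all the required properties.
\end{proof}

\subsubsection{The case $p=\infty$}\label{infty}
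Assume i) and ii), and let the compact convex set $K$ contain the supports of the $\nu_{(x,y)}$. Then $v\in K$ a.e. We regard $\bn$ as a measure of order $1$, for which $\mu_x\in H(v(x))$ a.e.

Fix $\gamma>0$ and an open set $\Om'\subset\subset\Om$. Lemma \ref{ac}, applied in $\Om'$ with $p=1$, gives fields $u_n=v+\B\phi_n$ with $\phi_n\in C_c^\infty(\Om';V)$. They generate $\mu_x$ in $\Om'$ and $\mu_{v(x),0}$ in $\Om\setminus\Om'$. Extend $u_n$ outside $\Om$ by a constant belonging to $K$. Then $\dist(u_n,K)$ vanishes outside $\Om'$. It tends to $0$ in $L^1$, because $\dist(\cdot,K)\in E_1$.

For large $n$, Remark \ref{local}(a) shows that the set $O$ associated with $u_n$ is compactly contained in $\Om$, where $\A u_n=0$. The construction of Section 3 therefore gives $u_n'$ with
$$\dist(u_n',K)\le\gamma,\qquad\|u_n'-u_n\|_{L^1}\to0 ,$$
and $u_n'-v$, extended by zero, is $\A$-free in $\R^N$. By \eqref{cont}, $u_n'$ and $u_n$ generate the same measure. Let $\Om'$ exhaust $\Om$, let $\gamma\to0$, and take a diagonal sequence. It is uniformly bounded, so \eqref{gen} extends from $E_1$ to $E_\infty$. This completes the proof of Theorem \ref{main}. \qed

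\subsection{Complements}
For $1<p<\infty$, oscillation and concentration can be tested separately, as in the one-scale theory \cite{FMP}.

\begin{coro}\label{split}
Let $1<p<\infty$. Conditions {\rm ii)} and {\rm iii)} together are equivalent to
\begin{align*}
\int_Y\int_Vf\,d\nu_{(x,y)}\,dy&\ge f_\hm(v(x))&&\text{for $\LL^N$-a.e.\ $x$ and all }f\in E_p,\\
\la\nu_x^\infty,g\ra&\ge g_\hm(0)&&\text{for $\lambda$-a.e.\ $x$ and all $p$-homogeneous }g\in E_p .
\end{align*}
\end{coro}

\begin{proof}
These inequalities imply ii) and iii) by Lemma \ref{cone}. Conversely, let $\mu=\mu^0+m\in H(z)$, where $\mu^0$ is a measure on $Y\times V$ and $m$ is a measure on $Y\times S$. We must show that $\mu^0\in H(z)$ and $\la m,g\ra\ge g_\hm(0)$. After a translation, $z=0$.

By Lemma \ref{homo} and separability, there are $u_j\in\W$ with $\mu_{0,u_j}\to\mu$ weakly*. Let $u_j^M$ be given by \eqref{level} on a period torus. The field $u_j^M-u_j1_{\{|u_j|\le2M\}}$ is bounded by $4M$ and vanishes where $u_j^M=u_j$. Hence
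$$\limsup_{j\to\infty}\fint\big|u_j^M-u_j1_{\{|u_j|\le2M\}}\big|^p\le CM^{p-1}\int(|\xi|-M)_+\,d\mu^0\le C\int_{\{|\xi|>M\}}|\xi|^p\,d\mu^0 ,$$
which tends to $0$ as $M\to\infty$. Let $M_j\to\infty$ slowly, through values with $\mu^0(\{|\xi|=2M_j\})=0$, and put $a_j:=u_j1_{\{|u_j|\le2M_j\}}$. Then $\mu_{0,a_j}\to\mu^0$ weakly* and $\fint|u_j^{M_j}-a_j|^p\to0$. In particular $\fint a_j\to\la\mu^0,\xi\ra=0$.

The fields $u_j':=u_j^{M_j}-\fint u_j^{M_j}$ are admissible in \eqref{fhom}, and $\fint|u_j'-a_j|^p\to0$. By \eqref{cont}, $\mu^0\in H(0)$. Since $a_j$ and $u_j-a_j$ are never both nonzero,
$$g_\hm(0)\le\fint g(y,u_j-u_j')=\fint g(y,u_j)-\fint g(y,a_j)+o(1)\to\la m,g\ra .\qedhere$$
\end{proof}

\begin{rmk}\label{recover}
Let $1<p<\infty$ and $\A=\operatorname{curl}$. By Corollary \ref{split}, the concentration of a sequence of gradients can always be discarded. The two-scale gradient Young measures of \cite{BBS} are therefore those described by Theorem \ref{main} with $\lambda=0$ and $v=\nabla u$. When $\lambda=0$, it suffices to check ii) on the integrands $\max\{f,C|\xi|^p-j\}$ with $C>\|f\|$, since they decrease to $f$ as $j\to\infty$. These belong to the test class of \cite{BBS}. So the hypothesis made there, that $\int\xi\,d\nu_{(x,y)}=\nabla u(x)+\nabla_yu_1(x,y)$ for a periodic corrector $u_1$, can be reduced to its average over $y$.
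\end{rmk}

The next example shows that, for $p=1$, condition iii) does not follow from the one-scale theory together with the constraint on the barycenter in the cell variable found in \cite{AD}.

\begin{example}\label{example}
Let $p=1$, $N=2$, $V=\R^{2\times2}$ and $\A=\operatorname{curl}$. Let $J$ be the rotation by $\pi/2$ and let $U\subset\subset Q$ be an open disc. Choose $\chi\in C_c(Q;[0,1])$ with $\chi=1$ on $U$, and $\psi\in C_c^\infty(Q;\R^2)$ with $\nabla\psi=I$ on $\supp\chi$. Let $b\in C_c(U)$ be nonnegative and not identically zero. Define $m$ by
$$\la m,g\ra:=\frac12\int_Q\big[g(y,\nabla\psi+bJ)+g(y,\nabla\psi-bJ)\big]\,dy$$
for positively $1$-homogeneous $g$. For some $x_0\in\Om$, let $\nu_{(x,y)}:=\delta_0$, $\lambda:=\|m\|\delta_{x_0}$ and $\nu^\infty_{x_0}:=m/\|m\|$.

Then $v=0$, and i) and ii) hold. The barycenter of $m$ in the cell variable is the gradient $\nabla\psi\,dy$, so iii) holds whenever $g$ is convex in $\xi$. It also holds whenever $g$ is independent of $y$. Indeed, if $g_\hm(0)=0$, then $g_\hm$ is finite, rank-one convex and $1$-homogeneous, and so it lies above a linear function by \cite{KK}. We show that iii) nevertheless fails.

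Let $\Gamma(y):=\{t(I\pm b(y)J):t\ge0\}$, and fix a nonzero $\eta\in C_c^\infty(U;[0,1])$. We claim that for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{rigid}
\int_U\eta|\nabla u|\,dy\le\delta\int_U|\nabla u|\,dy+C_\delta\int_U\dist(\nabla u,\Gamma(y))\,dy\qquad\text{for all }u\in C^\infty(\overline U;\R^2).
\end{equation}
Otherwise there are $u_j$ with mean zero such that
$$\int_U|\nabla u_j|=1,\qquad\int_U\eta|\nabla u_j|\ge\delta,\qquad\int_U\dist(\nabla u_j,\Gamma(y))\to0 .$$
Identify $\R^2$ with $\mathbb C$. The matrices in $\Gamma(y)$ are conformal, so $\bar\partial u_j\to0$ in $L^1$. A subsequence thus converges in $L^1(U)$ to a holomorphic function $h$. For $\varphi\in C_c^\infty(U)$ we have $\bar\partial(\varphi(u_j-h))\to0$ in $L^1$. By the weak type $(1,1)$ of the Beurling transform \cite[Chapter II]{St}, $\nabla u_j\to\nabla h$ locally in measure. Hence $\nabla h(y)\in\Gamma(y)$ a.e.

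On an open set where $b=0$, the derivative $h'$ is real. It is therefore a real constant in $U$, and the set $\{b>0\}$ forces this constant to be $0$. Since $|\xi|\le C\operatorname{tr}\xi$ on $\Gamma(y)$, we get
$$\delta\le\int_U\eta|\nabla u_j|\,dy\le C\int_U\eta\operatorname{div}u_j\,dy+o(1)\to0 .$$
This contradiction proves \eqref{rigid}.

Now let $g(y,\xi):=\chi(y)\big(\delta|\xi|+C_\delta\dist(\xi,\Gamma(y))\big)-\eta(y)|\xi|$. Applying \eqref{rigid} in each cell gives $g_\hm(0)=0$. On the other hand, $\la m,g\ra\le\delta\|m\|-\int\eta(y)\,dm<0$ for small $\delta$. So $\bn$ is not generated by gradients at any scale.
\end{example}

\begin{rmk}\label{rank}
Let $\Om=(0,1)^2$, $V=\R$ and $\A=\partial_1$, which does not have constant rank. Let $\lambda=0$, and let $\nu_{(x,y)}$ be $\delta_0$ for $x_1<1/2$ and $\frac12(\delta_{-1}+\delta_1)$ for $x_1>1/2$. Conditions i)--iii) hold, as one sees from $w(y)=\operatorname{sign}\sin(\pi y_2)$. But $\A$-free fields depend only on $x_2$, so they cannot generate $\bn$.
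\end{rmk}

\section{Proof of Theorem \ref{gamma}}

Let $I(v)$ be the right-hand side of \eqref{rep}. It is well defined and finite, because $F_\hm$ and $(F^\infty)_\hm$ are nonnegative, upper semicontinuous and of growth at most $p$.

\emph{Step 1. We have $\inf_{\mathcal M_v}\bn[F](\Om)=I(v)$.} The null sets in ii) and iii) do not depend on the integrand. We may therefore use $F(x,\cdot,\cdot)$ and $F^\infty(x,\cdot,\cdot)$ at the point $x$. By homogeneity of $(F^\infty)_\hm$, this gives $\bn[F](\Om)\ge I(v)$ for all $\bn\in\mathcal M_v$.

Conversely, fix $\delta>0$ and the fields $w_j$ of Lemma \ref{homo}. Put $\mu_x:=\mu_{v^a(x),w_j}$, where $j=j(x)$ is the first index such that
$$\la\mu_x,F(x,\cdot,\cdot)\ra\le F_\hm(x,v^a(x))+\delta .$$
If $w_j$ has period $T$, this corresponds to $\nu_{(x,y)}=T^{-N}\sum_{a\in\{0,\dots,T-1\}^N}\delta_{v^a(x)+w_j(y+a)}$. If $p>1$, let $\lambda:=0$. If $p=1$, let $b:=dv^s/d|v^s|$ and define $m_x$ by
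$$\la m_x,g\ra:=\fint g(y,b(x)+w_j(y))\,dy$$
for $1$-homogeneous $g$. Here $j$ is the first index such that $\la m_x,F^\infty(x,\cdot,\cdot)\ra\le(F^\infty)_\hm(x,b(x))+\delta$. Then $\bar m_x=b(x)$ and $\|m_x\|\ge1$, and we put $\lambda:=\|m_x\|\,|v^s|$ and $\nu_x^\infty:=m_x/\|m_x\|$.

By coercivity, $\lambda$ and the $p$-th moment of $\nu$ are finite. Conditions ii) and iii) hold by construction. Thus $\bn\in\mathcal M_v$, and $\bn[F](\Om)\le I(v)+\delta(|\Om|+|v^s|(\Om))$.

\emph{Step 2. The $\Gamma$-limit.} Fix $\{\e_n\}\to0$, and let $\A$-free fields $v_n$ converge to $v$. Pass to a subsequence that realizes the lower limit of $\mathcal F_{\e_n}(v_n)$ and generates some $\bn$. By Theorem \ref{main}, $\bn\in\mathcal M_v$. Since $F\ge0$,
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\mathcal F_{\e_n}(v_n)\ge\bn[F](\Om)\ge I(v).
\end{equation}
On the other hand, Theorem \ref{main} generates every $\bn\in\mathcal M_v$ up to the boundary at scale $\{\e_n\}$. The generating fields converge to $v$, and their energies converge to $\bn[F](\Om)$. By coercivity, the sequences associated with almost minimizing $\bn$ eventually lie in a fixed ball, on which the convergence is metrizable. Step 1 and a diagonal argument then give $v_n$ converging to $v$ with $\mathcal F_{\e_n}(v_n)\to I(v)$. Applying \eqref{liminf} to this sequence shows that the minimum in \eqref{rep} is attained. \qed

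\end{document}
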